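\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ext}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}

\newtheorem{thmnr}{Theorem}[section]
\newtheorem{lemnr}[thmnr]{Lemma}
\newtheorem{pronr}[thmnr]{Proposition}
\theoremstyle{definition}
\newtheorem{definr}[thmnr]{Definition}
\newtheorem{remnr}[thmnr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of restriction for finite-type perturbations]{A short proof of Fourier restriction for finite-type perturbations of the hyperbolic paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 42B10, 42B20}
\thanks{{\em Key words and phrases.} Fourier restriction, negative curvature, bilinear estimates}

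\begin{abstract}
We give a short proof of the Fourier restriction theorem of Buschenhenke, M\"uller and Vargas for the surfaces $z=xy+h(y)$ with $h$ of finite type. Its key step is elementary: if $h'''$ does not vanish, then among three points on different rulings there are two which satisfy both hypotheses of S.~Lee's bilinear theorem. The degenerate pairs of points, which occupy most of the original proof, therefore never have to be estimated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The purpose of this note is to simplify the proof of the main theorem of \cite{bmv19}, one of the first restriction theorems beyond the Stein--Tomas range for negatively curved surfaces other than quadrics.

For the saddle $z=xy$, Lee \cite{lee} and Vargas \cite{v05} obtained $L^r$ extension estimates for $r>10/3$, matching Tao's range \cite{tao} for elliptic surfaces. Improvements can be found in \cite{chl,kim,sto,dw}. Buschenhenke, M\"uller and Vargas reached $r>10/3$ for $z=xy+y^3/3$ in \cite{bmv18}, and for all one-variable perturbations of finite type in \cite{bmv19}. Wider ranges are now known for every smooth surface of negative curvature: $r>13/4$ by polynomial partitioning \cite{bmv23,go}, and $r>22/7$ by refined decoupling and incidence estimates \cite{glx}. For estimates on the scaling line, see \cite{cs}.

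\medskip

Let $\Om$ be a small neighborhood of the origin in $\R^2$, and let
\begin{equation}\label{surface}
S:=\{(x,y,xy+h(y)):(x,y)\in\Om\},\qquad h(y)=y^{m+2}a(y),
\end{equation}
where $m\ge1$ is an integer and $a$ is smooth and real-valued, with $a(0)\ne0$. Restriction estimates for $S$ are dual to estimates for the extension operator
\[
\ext_hf(\xi):=\int f(x,y)\,e^{-i(\xi_1x+\xi_2y+\xi_3(xy+h(y)))}\,dx\,dy,\qquad \xi\in\R^3.
\]
Here the bounded density of the surface measure has been absorbed into $f$. We prove Theorem 1.1 of \cite{bmv19}:

\begin{thmnr}\label{main}
Let $h$ be as in \eqref{surface}, and let $\Om$ be sufficiently small. If $r>10/3$ and $1/q'>2/r$, then
\[
\|\ext_hf\|_{L^r(\R^3)}\le C_{r,q}\|f\|_{L^q(\Om)}\qquad\text{for all } f\in L^q(\Om).
\]
\end{thmnr}

The only substantial result that we quote is Lee's bilinear theorem for two small discs (Theorem \ref{bilinear} below). It is the source of the exponent $10/3$ already for the saddle, and it is also an input in \cite{bmv19}. It requires two transversality conditions, one at each disc. The difficulty of the perturbed problem is that one of them can fail while the other holds, and that this happens along curves. In \cite{bmv19} such pairs are treated by a Whitney decomposition into curved boxes, a sharp bilinear estimate for these boxes which goes beyond Lee's theorem, two almost orthogonality arguments, and Rubio de Francia's inequality.

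We need none of these steps. A comparison of three points (Lemma \ref{three}) shows that a set containing no pair to which Lee's theorem applies lies in a bounded number of thin strips. Strips can be rescaled with a gain, and this leads to an inequality $M\le M/2+C$ for the best constant. No $\varepsilon$-removal is required.

The rescaling and the reduction in Section \ref{sec:red}, as well as formula \eqref{factor}, follow \cite{bmv18,bmv19} and are proved again here. Section \ref{sec:lin} is the broad--narrow argument of Bourgain and Guth \cite{bg}. It was used with strips for the saddle by Cho and Lee \cite{chl}, and was combined with bilinear estimates for hyperbolic paraboloids by Barron \cite{ba}. The closest earlier work is \cite{bmv20}, from which we take the idea of admitting vertical strips only when the perturbation is small. Our Lemma \ref{cover} is a counterpart of the Geometric Lemma 4.11 there. That lemma provides pairs satisfying \emph{one} of the two transversality conditions, which is enough within polynomial partitioning but not for Lee's theorem. Pairs satisfying both conditions are selected in \cite{glx}, for general polynomial surfaces, by a more elaborate argument aimed at refined decoupling. The contribution of this note is the three-point lemma and the short proof that results from it.

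\medskip
\noindent\textsc{Convention:} Constants may depend on $q$, $r$ and the numbers $C_l$ in \eqref{cubic}, but never on the parameters $\eps$ and $R$ introduced below. We write $z=(x,y)$, $z_i=(x_i,y_i)$ and $f_B:=f\chi_B$. Rectangles in a partition are taken to be disjoint, their boundary points being assigned in any fixed way.

\section{Rescaling and reduction to cubic type}\label{sec:red}

It suffices to prove Theorem \ref{main} when
\begin{equation}\label{exponents}
10/3<r\le4,\qquad 2<q\le r,\qquad \gamma:=1/q'-2/r>0.
\end{equation}
Indeed, for $r\le4$ the condition $\gamma>0$ forces $q>2$, and H\"older's inequality reduces $q>r$ to $q=r$, where $\gamma=1-3/r>0$. For $r>4$, interpolate the case $r=4$ with the trivial $L^1\to L^\infty$ bound and use H\"older's inequality again. We assume \eqref{exponents} from now on.

Put $Q:=[-1,1]^2$ and fix constants $C_l\ge1$, $l\ge3$. A smooth real function $h$ on $[-2,2]$ is said to be of \emph{cubic type and size $\eps$} if
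\begin{equation}\label{cubic}
h(0)=h'(0)=h''(0)=0,\qquad |h'''|\ge\eps,\qquad |h^{(l)}|\le C_l\,\eps\quad(l\ge3).
\end{equation}
Let $\cH$ be the class of functions which satisfy \eqref{cubic} for some $\eps\in(0,1]$. For $R>0$ let $P_R:=\R^2\times[-R,R]$, and let $M(R)$ be the best constant in
\[
\|\ext_hf\|_{L^r(P_R)}\le M(R)\|f\|_q,\qquad h\in\cH,\ f\in L^q(Q).
\]
Since $r'\le2\le q$, the Hausdorff--Young inequality in $(\xi_1,\xi_2)$ shows that $M(R)\le CR^{1/r}<\infty$. Our goal is the following uniform bound.

\begin{pronr}\label{uniform}
We have $\sup_{R>0}M(R)<\infty$.
\end{pronr}

One scaling lemma serves both to prove the proposition and to apply it.

\begin{lemnr}\label{scaling}
Let $B=[x_0-\alpha,x_0+\alpha]\times[y_0-\beta,y_0+\beta]$, where $0<\alpha,\beta\le1$. Let $h$ be smooth on $[y_0-2\beta,y_0+2\beta]$. Assume that $\beta|h''(y_0)|\le2\alpha$ and that
\[
h_B(y):=\frac{h(y_0+\beta y)-h(y_0)-h'(y_0)\beta y-\frac12h''(y_0)\beta^2y^2}{\alpha\beta}
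\]
belongs to $\cH$. Then $\|\ext_hf_B\|_{L^r(P_R)}\le2(\alpha\beta)^\gamma M(R)\|f_B\|_q$.
\end{lemnr}

\begin{proof}
With $s:=h''(y_0)/2$, substitute
\[
x=x_0+\alpha x'-s\beta y',\qquad y=y_0+\beta y',\qquad \tilde f(x',y'):=f_B(x,y).
\]
Then $xy+h(y)=\alpha\beta\,(x'y'+h_B(y'))+b_0+b_1x'+b_2y'$ for some constants $b_j$. Hence $|\ext_hf_B(\xi)|=\alpha\beta\,|\ext_{h_B}\tilde f(T\xi)|$, where
\[
T\xi:=(\alpha\xi_1+b_1\xi_3,\ \beta\xi_2-s\beta\xi_1+b_2\xi_3,\ \alpha\beta\xi_3).
\]
We have $\det T=(\alpha\beta)^2$, $T(P_R)\subset P_R$ and $\|\tilde f\|_q=(\alpha\beta)^{-1/q}\|f_B\|_q$. The support of $\tilde f$ lies in $[-2,2]\times[-1,1]$, which is a union of two translates of $Q$. A translation in $x'$ changes $|\ext_{h_B}\tilde f|$ only by a shear $\xi_2\mapsto\xi_2+b\xi_3$, which preserves $P_R$. So the definition of $M(R)$ applies to both pieces, and we obtain the factor $2(\alpha\beta)^{1-2/r-1/q}M(R)$.
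\end{proof}

\begin{proof}[Reduction of Theorem \ref{main} to Proposition \ref{uniform}]
Let $h$ be as in \eqref{surface}. There are $\ka_0,c\in(0,1/5)$ and constants $c_l$ such that, for $0<|y|\le5\ka_0$,
\[
|h''(y)|\le1,\qquad|h'''(y)|\ge c|y|^{m-1},\qquad|h^{(l)}(y)|\le c_l|y|^{m+2-l}\quad(l\ge3).
\]
Take $\Om\subset[-1,1]\times[-4\ka_0,4\ka_0]$. Up to a null set, $\Om$ is covered by the rectangles $B$ with $x_0=0$, $\alpha=1$, $y_0=\pm3\ka$ and $\beta=\ka$, where $\ka=2^{-i}\ka_0$, $i\ge0$. For $l\ge3$ and $|y|\le2$,
\[
h_B^{(l)}(y)=\ka^{l-1}h^{(l)}(y_0+\ka y),\qquad \ka\le|y_0+\ka y|\le5\ka.
\]
Thus $h_B$ satisfies \eqref{cubic} with $\eps=c\ka^{m+1}\le1$ and $C_l=1+5^mc_l/c$. These $C_l$ do not depend on $\ka$. Lemma \ref{scaling} and Proposition \ref{uniform} give $\|\ext_hf_B\|_{L^r(\R^3)}\le C\ka^\gamma\|f\|_q$, and these bounds are summable because $\gamma>0$.
\end{proof}

\section{Transversality conditions and triples of points}\label{sec:trans}

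\subsection{The two transversalities: an informal discussion}

Let $h\in\cH$ and $\phi(x,y):=xy+h(y)$, and denote the Hessian of $\phi$ by $H\phi$. Lee's conditions for a pair $z_1,z_2$ involve the quantity
\[
\Gamma_z(z_1,z_2):=\big\langle(H\phi(z))^{-1}w,w\big\rangle,\qquad w:=\nabla\phi(z_2)-\nabla\phi(z_1),
\]
which has to be non-zero both for $z=z_1$ and for $z=z_2$. We have $\nabla\phi=(y,x+h'(y))$ and $\Gamma_z=2w_1w_2-h''(y)w_1^2$, so that
\begin{equation}\label{factor}
\begin{split}
\Gamma_z(z_1,z_2)&=2(y_2-y_1)\,\tau_z(z_1,z_2),\\
\tau_z(z_1,z_2)&:=x_2-x_1+h'(y_2)-h'(y_1)-\tfrac12h''(y)(y_2-y_1).
\end{split}
\end{equation}

The idea of the proof is visible for $h(y)=y^3/3$. In the coordinate $u=x+y^2/2$, the two numbers $\tau_{z_1}(z_1,z_2)$ and $\tau_{z_2}(z_1,z_2)$ are
\[
u_2-u_1\pm\tfrac12(y_2-y_1)^2.
\]
Take three points whose $y$-coordinates have consecutive gaps $s,t>0$. If one of these two numbers vanished for each of the three pairs, we would get $(s+t)^2=\pm s^2\pm t^2$, which is impossible. So at least one pair satisfies both conditions.

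\subsection{Sets without transversal pairs}

Fix $h\in\cH$ of size $\eps\le1$. Let $\rho=1/K$, where $K$ is a large integer to be chosen in Section \ref{sec:lin}.

\begin{definr}
Two points $z_1,z_2\in Q$ form a \emph{transversal pair} if
\[
|\Gamma_{z_1}(z_1,z_2)|\ge\rho^4\quad\text{and}\quad|\Gamma_{z_2}(z_1,z_2)|\ge\rho^4.
\]
\end{definr}

This relation is symmetric. By \eqref{factor}, if $z_1,z_2$ do not form a transversal pair and $|y_2-y_1|\ge2\rho$, then
\begin{equation}\label{bad}
\min\big\{|\tau_{z_1}(z_1,z_2)|,\,|\tau_{z_2}(z_1,z_2)|\big\}<\de:=\rho^3/4.
\end{equation}

\begin{lemnr}[three points]\label{three}
Let $z_1,z_2,z_3\in Q$ satisfy $y_2-y_1\ge2\rho$ and $y_3-y_2\ge2\rho$. If no two of them form a transversal pair, then $\eps\le\rho$.
\end{lemnr}

\begin{proof}
Replacing $(x,h)$ by $(-x,-h)$ only changes the sign of $\tau$, so we may assume that $h'''\ge\eps$. The numbers $g_i:=h''(y_i)/2$ then satisfy $g_2-g_1\ge\eps\rho$ and $g_3-g_2\ge\eps\rho$. In particular $\tau_{z_i}(z_i,z_j)\ge\tau_{z_j}(z_i,z_j)$ for $i<j$, and so \eqref{bad} implies
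\[
\tau_{z_i}(z_i,z_j)>-\de\quad\text{and}\quad\tau_{z_j}(z_i,z_j)<\de\qquad(i<j).
\]
From the definition of $\tau$ we now get
\begin{align*}
\tau_{z_1}(z_1,z_3)&=\tau_{z_1}(z_1,z_2)+\tau_{z_2}(z_2,z_3)+(g_2-g_1)(y_3-y_2)>2\eps\rho^2-2\de,\\
\tau_{z_3}(z_1,z_3)&=\tau_{z_2}(z_1,z_2)+\tau_{z_3}(z_2,z_3)-(g_3-g_2)(y_2-y_1)<2\de-2\eps\rho^2.
\end{align*}
By \eqref{bad}, one of the left-hand sides has modulus less than $\de$. Hence $2\eps\rho^2<3\de<\rho^3$.
\end{proof}

Partition $Q$ into $K$ horizontal strips $[-1,1]\times I$ with $|I|=2\rho$, and likewise into $K$ vertical strips $I\times[-1,1]$. Let $\cL$ consist of the horizontal strips if $\eps>\rho$, and of the strips of both kinds if $\eps\le\rho$.

\begin{lemnr}\label{cover}
If $Z\subset Q$ contains no transversal pair, then $Z$ is covered by at most $N:=4C_3+6$ parallel strips from $\cL$.
\end{lemnr}

\begin{proof}
We may assume that $Z$ meets at least five horizontal strips. Pick $z_1,z_2,z_3\in Z$ in the first, third and fifth of these, counted from below. Lemma \ref{three} gives $\eps\le\rho$, so the vertical strips belong to $\cL$. Moreover, $|h'|\le C_3\rho/2$ and $|h''|\le C_3\rho$ on $[-1,1]$. The terms of $\tau$ which involve $h$ therefore contribute at most $2C_3\rho$ in modulus.

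Let $z\in Z$. Since $y_3-y_1\ge4\rho$, we have $|y-y_i|\ge2\rho$ for $i=1$ or $i=3$. For this $i$, inequality \eqref{bad} for the pair $z_i,z$ yields $|x-x_i|\le(2C_3+1)\rho$. For each of the two values of $i$, the set defined by this condition meets at most $2C_3+3$ vertical strips.
\end{proof}

\section{The bilinear estimate}\label{sec:bilin}

We use Theorem 1.1 of \cite{lee} in the following local form.

\begin{thmnr}[Lee]\label{bilinear}
Let $5/3<p\le2$ and $c>0$. There are $d,C>0$, depending only on $p$, $c$ and the constants $C_l$, with the following property. If $h\in\cH$, and if $z_1,z_2\in Q$ satisfy $|\Gamma_{z_j}(z_1,z_2)|\ge c$ for $j=1,2$, then
\begin{equation}\label{bil}
\|\ext_hf_1\,\ext_hf_2\|_{L^p(\R^3)}\le C\|f_1\|_2\|f_2\|_2
\end{equation}
whenever $f_j\in L^2$ is supported within distance $d$ of $z_j$, $j=1,2$.
\end{thmnr}

It will be applied with a single value of $c$, so the way in which $d$ and $C$ depend on $c$ plays no role.

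\begin{remnr}
The uniformity in $h,z_1,z_2$ is standard. It can be checked against Candy's formulation \cite[Theorem 1.2]{can}, which has explicit constants and contains the following statement. Let $\Lambda_1,\Lambda_2$ be open discs, and put
\[
H_j:=\sup_{\Lambda_j}\|H\phi\|,\qquad V:=\sup_{\zeta_1\in\Lambda_1,\,\zeta_2\in\Lambda_2}|\nabla\phi(\zeta_1)-\nabla\phi(\zeta_2)|.
\]
Suppose that $0<c_0\le1$ and $d_0>0$ satisfy, for $\{j,k\}=\{1,2\}$:
\begin{itemize}
\item[(A1)] If $v\in\R^2$ and $\phi+\phi(v-\cdot)$ takes the same value at two points $\zeta,\zeta'\in\Lambda_j\cap(v-\Lambda_k)$, then for all $\zeta''\in\Lambda_k$
\[
\big|(\nabla\phi(\zeta)-\nabla\phi(\zeta'))\wedge(\nabla\phi(\zeta)-\nabla\phi(\zeta''))\big|\ge c_0VH_j|\zeta-\zeta'|.
\]
\item[(A2)] $d_0H_j\le V$, and $d_0^{\,l-2}\sup_{\Lambda_j}|\nabla^l\phi|\le H_j$ for $3\le l\le10$.
\end{itemize}
If the support of each $f_j$ has diameter at most $d_0$ and its $d_0$-neighborhood lies in $\Lambda_j$, then \eqref{bil} holds with the constant $C(p,c_0)\,d_0^{3-5/p}V^{1/p-1}(H_1H_2)^{1/2-1/p}$.

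In our case let $\Lambda_j$ have center $z_j$ and radius $4d\le1$, and let $d_0=2d$. The numbers $H_j$, $V$ and $|w|$ are bounded above and below in terms of $c$ and $C_3$, so (A2) holds for small $d$. In (A1), Rolle's theorem shows that $\zeta-\zeta'$ is orthogonal to a vector $w+O(d)$. The left-hand side of (A1), divided by $|\zeta-\zeta'|$, therefore equals
\[
|w|^{-1}\,|H\phi(z_j)w^\perp\wedge w|+O(d)=|w|^{-1}\,|\Gamma_{z_j}(z_1,z_2)|+O(d),
\]
where $w^\perp=(-w_2,w_1)$. So (A1) also holds, with $d$ and $c_0$ depending only on $c$ and $C_3$.
\end{remnr}

\section{Passage to the linear estimate: proof of Theorem \ref{main}}\label{sec:lin}

It remains to prove Proposition \ref{uniform}. With $N$ as in Lemma \ref{cover}, fix the integer $K=1/\rho\ge C_3$ so large that
\begin{equation}\label{choice}
8N\rho^\gamma\le1/2.
\end{equation}
Let $d$ be given by Theorem \ref{bilinear} for $p=r/2$ and $c=\rho^4$. Partition $Q$ into $n$ congruent squares $\theta$ of diameter at most $d$, each contained in one horizontal and one vertical strip. The numbers $\rho$ and $n$ depend only on $q$, $r$ and the $C_l$.

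Now let $h\in\cH$ have size $\eps\le1$, and let $f\in L^q(Q)$. Write $\ext=\ext_h$, and write $\theta\pitchfork\theta'$ if the centers of $\theta$ and $\theta'$ form a transversal pair.

\begin{lemnr}\label{pointwise}
At every point of $\R^3$,
\begin{equation}\label{bn}
|\ext f|\le2N\max_{L\in\cL}|\ext f_L|+2n\sum_{\theta\pitchfork\theta'}|\ext f_\theta\,\ext f_{\theta'}|^{1/2}.
\end{equation}
\end{lemnr}

\begin{proof}
Fix $\xi$, and call $\theta$ significant if $|\ext f_\theta(\xi)|\ge|\ext f(\xi)|/(2n)$. If $\theta\pitchfork\theta'$ for two significant squares, then the second term in \eqref{bn} is at least $|\ext f(\xi)|$.

Otherwise, apply Lemma \ref{cover} to the centers of the significant squares. It gives at most $N$ disjoint strips from $\cL$ which contain all of these squares. The squares outside the strips are not significant, so together they contribute at most $|\ext f(\xi)|/2$. Thus $|\ext f(\xi)|\le N\max_{L\in\cL}|\ext f_L(\xi)|+|\ext f(\xi)|/2$.
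\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
Lemma \ref{scaling} applies to every $L\in\cL$:
\begin{itemize}
\item If $L$ is horizontal, then $\alpha=1$, $\beta=\rho$ and $\beta|h''(y_0)|\le\rho C_3\le1$. Since $h_L^{(l)}(y)=\rho^{l-1}h^{(l)}(y_0+\rho y)$ for $l\ge3$, the function $h_L$ satisfies \eqref{cubic} with size $\eps\rho^2$.
\item If $L$ is vertical, then $\alpha=\rho$, $\beta=1$, $y_0=0$ and $h''(y_0)=0$. The function $h_L=h/\rho$ satisfies \eqref{cubic} with size $\eps/\rho$, which is at most $1$ by the definition of $\cL$.
\end{itemize}
In both cases $\alpha\beta=\rho$, and the constants $C_l$ are unchanged. Since $q\le r$ and each point of $Q$ lies in at most two strips,
\begin{align*}
\Big\|\max_{L\in\cL}|\ext f_L|\Big\|_{L^r(P_R)}
&\le\Big(\sum_{L\in\cL}\|\ext f_L\|_{L^r(P_R)}^r\Big)^{1/r}\\
&\le2\rho^\gamma M(R)\Big(\sum_{L\in\cL}\|f_L\|_q^q\Big)^{1/q}
\le4\rho^\gamma M(R)\|f\|_q.
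\end{align*}
For each of the at most $n^2$ pairs $\theta\pitchfork\theta'$, Theorem \ref{bilinear} and $q\ge2$ give
\[
\big\||\ext f_\theta\,\ext f_{\theta'}|^{1/2}\big\|_{L^r(\R^3)}\le C\|f\|_2\le C'\|f\|_q.
\]
Take $L^r(P_R)$ norms in \eqref{bn}, and then the supremum over $h\in\cH$ and $\|f\|_q\le1$. By \eqref{choice},
\[
M(R)\le8N\rho^\gamma M(R)+2n^3C'\le\tfrac12M(R)+2n^3C'.
\]
As $M(R)$ is finite, it follows that $M(R)\le4n^3C'$ for every $R$. This proves Proposition \ref{uniform}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
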